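\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}

\title[On the sharp constant in the Rademacher--Menshov theorem]
{On the sharp constant in the Rademacher--Menshov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(a)$ be the supremum, over all orthonormal systems, of the $L^2$ norm of
the maximal partial sum of $\sum a_k\varphi_k$, where $\sum a_k^2=1$. We show
that
$$M(a)=\frac{\log 2}{\pi}\,V(a)+O\big(V(a)^{2/3}\big)$$
uniformly over all coefficient sequences, where $V(a)$ is given by an explicit
recursion. This gives the sharp constants in the theorems of
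Rademacher--Menshov and Tandori. We also find the sharp constant in the $L^p$
maximal inequality of Serfling and M\'oricz, for every $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a=(a_1,\dots,a_n)$ be real numbers with $\sum a_k^2=1$. The almost
everywhere convergence of orthogonal series is governed by the quantity
\begin{equation*}
M(a):=\sup\Big\|\max_{k\le n}|a_1\varphi_1+\dots+a_k\varphi_k|\Big\|_2,
\end{equation*}
where the supremum is over orthonormal systems $(\varphi_k)$ on probability
spaces. Rademacher \cite{Ra} and Menshov \cite{Me} proved in the 1920s that
$M(a)^2\le C\sum a_k^2(1+\log k)^2$, and Menshov showed that $\sup_aM(a)$ has
order $\log n$.

Later work took two directions. The first asks for the best constant. An example
based on the Hilbert matrix gives $\sup_aM(a)\ge(1/\pi-o(1))\log n$; see
\cite{KS,Ch}. Chobanyan--Levental--Salehi \cite{CLS} obtained the upper bound
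$(0.73+o(1))\log n$, and Bednorz \cite{Be1} lowered the coefficient to $0.48$.

The second direction asks how $M(a)$ depends on $a$. Tandori showed that the
weight $\log^2k$ is necessary for every monotone sequence \cite{Ta1}, and found
the corresponding condition for unconditional convergence \cite{Ta2}. He also
proved that an infinite series converges almost everywhere for all orthonormal
systems exactly when the maximal norms of its truncations stay bounded
\cite{Ta3}. For general coefficients, this boundedness was finally characterized
by Paszkiewicz \cite{Pa}, with a shorter proof by Bednorz \cite{Be2}; see also
Talagrand's book \cite{Tal}. These arguments determine $M(a)$ only up to constant
factors.

Here we determine $M(a)$ up to a factor $1+o(1)$, for all coefficient sequences.
Let $T\subset[0,1]$ be a finite set containing $0$ and $1$, and let $1<p<\infty$.
For a half-open dyadic interval $I\subseteq[0,1)$ with halves $I',I''$, put
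\begin{equation}\label{eq:rec}
v(I):=\begin{cases}
0,& I\cap T=\emptyset,\\
(1-2^{-1/p})^{-1},& \#(I\cap T)=1,\\
1+\big(\tfrac12v(I')^p+\tfrac12v(I'')^p\big)^{1/p},& \#(I\cap T)\ge2.
\end{cases}
\end{equation}
The recursion is finite, and we set $V_p(T):=v([0,1))$. For a sequence $a$, let
\begin{equation*}
t_k:=a_1^2+\dots+a_k^2,\qquad T(a):=\{0,t_1,\dots,t_n\},\qquad V(a):=V_2(T(a)).
\end{equation*}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $n$ and every unit vector
$a\in\R^n$,
\begin{equation*}
\Big|M(a)-\frac{\log2}{\pi}\,V(a)\Big|\le C\,V(a)^{2/3}.
\end{equation*}
\end{thm}

We do not claim that the exponent $2/3$ is optimal. The recursion can be
evaluated in each of the classical situations. Define
\begin{equation*}
R(a):=\Big(\sum_ka_k^2(1+\log k)^2\Big)^{1/2},\qquad
Q(a):=1+\int_0^1\Big(\sum_{k:\,a_k^2\le r}a_k^2\Big)^{1/2}\frac{dr}r .
\end{equation*}

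\begin{cor}\label{cor:main}
The following hold, with absolute constants.
\begin{enumerate}
\item We have $\sup_{a}M(a)=(1/\pi+o(1))\log n$ as $n\to\infty$.
\item For every $a$ we have $M(a)\le R(a)/\pi+CR(a)^{2/3}$. If $|a_k|$ is
nonincreasing, then also $M(a)\ge R(a)/\pi-CR(a)^{2/3}$.
\item The maximum of $M$ over all rearrangements of $a$ is
$Q(a)/\pi+O(Q(a)^{2/3})$.
\end{enumerate}
\end{cor}

Part (1) closes the gap left in \cite{CLS,Be1}. We point out that this part alone
also follows from known results on triangular truncation \cite{Ben,Ma}. Indeed,
the numbers $c_j=4^{-j}\binom{2j}j$ satisfy $\sum_{j\le k}c_jc_{k-j}=1$, and the
Cauchy--Schwarz inequality then gives
$M(a)\le\sum_{j<n}c_j^2=\pi^{-1}\log n+O(1)$. This bound does not see the
coefficients, and it is confined to $L^2$.

Our method applies to every exponent. Let $M_p(T)$ be the supremum of
$\|\max_{t\in T}|S(t)|\|_p$ over real processes $(S(t))_{t\in T}$ with
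\begin{equation}\label{eq:inc}
S(0)=0\qquad\text{and}\qquad \E|S(t)-S(s)|^p\le|t-s|\quad\text{for all }s,t.
\end{equation}
The inequality of Serfling \cite{Se} and M\'oricz \cite{Mo} states that
$M_p(T)\le\log_2(2n)$ when $\#T=n+1$. It is usually formulated with a
superadditive bound $g(i,j)$ on the moments of the increments. That version
reduces to \eqref{eq:inc} on taking the times $g(0,k)/g(0,n)$. Define
\begin{equation}\label{eq:kappa}
\Lambda_p:=4(1-2^{-p})\,\Gamma(p+1)\,\zeta(p),\qquad \kappa_p:=\Lambda_p^{-1/p},
\end{equation}
and note that $\kappa_2=1/\pi$.

\begin{thm}\label{thm:p}
For every $1<p<\infty$ there is a constant $C_p$ such that, for every $T$,
\begin{equation*}
\big|M_p(T)-(\kappa_p\log2)\,V_p(T)\big|\le C_p\,V_p(T)^{2/3}\log V_p(T).
\end{equation*}
In particular, the best constant in the Serfling--M\'oricz inequality is
$(\kappa_p+o(1))\log n$.
\end{thm}

Several ingredients are taken from earlier work. Recursions of the type
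\eqref{eq:rec} are due to Paszkiewicz \cite{Pa}, and for $p=2$ the dyadic sum in
Lemma~\ref{lem:var} is the one in the convergence criterion of \cite{Be2,Tal}.
Controlling a path by a double integral of its increments is the method of
Garsia--Rodemich--Rumsey \cite{GRR}. Our local examples are a periodic Hilbert
matrix and Moser's truncated logarithm, whose fractional energy was computed by
Parini--Ruf \cite{PR}. Aggarwal--Elboim \cite{AE}, working on representations of
the symmetric group, obtain flatness by distributing a bounded quantity among
dyadic scales and then concatenate local near-optimizers. Our lower bound uses
this technique on a tree of intervals. The proofs below do not rely on any
theorem from these papers.

\section{Preliminaries}

Throughout, $q=p/(p-1)$ and $V=V_p(T)$. We write $\D_k$ for the family of
half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$.

\subsection{The constant $\Lambda_p$}

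We will meet $\Lambda_p$ in three forms:
\begin{equation}\label{eq:Lambda}
\Lambda_p=2\int_{-1}^1\frac{|\log|\lambda||^p}{(1-\lambda)^2}\,d\lambda
=\int_\R\frac{|\log|\lambda||^p}{(1-\lambda)^2}\,d\lambda
=\int_\R\big|\log|u|-\log|u-1|\big|^p\,du .
\end{equation}
For the first equality, integrate
$(1-\lambda)^{-2}+(1+\lambda)^{-2}=2\sum_{m\text{ odd}}m\lambda^{m-1}$ against
$|\log\lambda|^p$ on $(0,1)$. The other two follow from the substitutions
$\lambda\mapsto1/\lambda$ and $\lambda=(u-1)/u$.

\subsection{Interpolation}

\begin{lem}\label{lem:interp}
Suppose that $\E|S(t)-S(s)|^p\le|t-s|$ on a finite subset of $\R$. Then the
piecewise linear interpolation of $S$ satisfies the same bound.
\end{lem}

\begin{proof}
Let $\theta$ be uniform on $(0,1)$ and independent of $S$. If $x$ lies between
consecutive points $t'<t''$ of the set, let $\rho(x)=t''$ when
$x-t'>\theta(t''-t')$, and let $\rho(x)=t'$ otherwise. Then $\rho$ is
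nondecreasing, $\E\rho(x)=x$, and the interpolated value at $x$ is the average of
$S(\rho(x))$ over $\theta$. For $s<t$, Jensen's inequality gives
$\E|S(t)-S(s)|^p\le\E(\rho(t)-\rho(s))=t-s$.
\end{proof}

\subsection{A variational formula for $V$}

For a probability measure $\mu$ on $T\cap[0,1)$, let
\begin{equation*}
\omega(I):=|I|^{1/p}\mu(I)^{1/q},\qquad h_k:=\sum_{I\in\D_k}\omega(I).
\end{equation*}
Let $T_k$ be the union of the intervals of $\D_k$ that meet $T$. By H\"older's
inequality,
\begin{equation}\label{eq:h}
1=h_0\ge h_1\ge\cdots\qquad\text{and}\qquad h_k\le|T_k|^{1/p}.
\end{equation}
In particular, $h_k$ decays exponentially. By monotonicity, for every integer
$K\ge1$,
\begin{equation}\label{eq:blocks}
\frac1K\sum_{k\ge0}h_k\le\sum_{j\ge0}h_{jK}\le1+\frac1K\sum_{k\ge0}h_k .
\end{equation}

\begin{lem}\label{lem:var}
We have $V=\max_\mu\sum_{k\ge0}h_k$. In particular, $V>2$.
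\end{lem}

\begin{proof}
If $I$ meets $T$, let $v^*(I)$ be the maximum of
$\sum_{J\subseteq I}(|J|/|I|)^{1/p}\mu(J)^{1/q}$ over probability measures on
$T\cap I$, the sum being over dyadic $J$. Otherwise let $v^*(I)=0$. When $I$
contains one point of $T$, we have $v^*(I)=\sum_k2^{-k/p}=v(I)$. In general,
optimizing over the mass $w$ given to $I'$ yields
\begin{equation*}
v^*(I)=1+2^{-1/p}\max_{0\le w\le1}\big(w^{1/q}v^*(I')+(1-w)^{1/q}v^*(I'')\big)
=1+\Big(\frac{v^*(I')^p+v^*(I'')^p}2\Big)^{1/p}.
\end{equation*}
Hence $v^*=v$. Taking $\mu$ to be a point mass gives $V\ge(1-2^{-1/p})^{-1}>2$.
\end{proof}

\begin{lem}\label{lem:depth}
Let $\Delta_1,\dots,\Delta_n$ be the distances between consecutive points of $T$.
Then
\begin{equation*}
\Big(\sum_i\Delta_i\log_2^p(1/\Delta_i)\Big)^{1/p}\le V\le\log_2n+C .
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:h} we have $h_k\le\min(1,(n2^{-k})^{1/p})$, which gives the upper
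bound.

For $x\in I$, let $n_I(x)$ be the number of dyadic $J\subseteq I$ that contain
$x$ and meet $T$. We claim that $(|I|^{-1}\int_In_I^p)^{1/p}\le v(I)$. If $I$
contains one point of $T$, then $n_I$ is a sum of indicators of intervals of
relative lengths $2^{-k}$, and the claim is Minkowski's inequality. If $I$
contains more points, then $n_I$ equals $1+n_{I'}$ on $I'$ and $1+n_{I''}$ on
$I''$, so the claim follows by induction. Finally, if $x$ lies in the $i$-th gap
of $T$, then every dyadic $J\ni x$ with $|J|\ge\Delta_i$ meets $T$. Thus
$n_{[0,1)}(x)\ge\log_2(1/\Delta_i)$.
\end{proof}

\subsection{Proof outline}

In Section~\ref{sec:local} we treat $N$ equally spaced times. The optimal process
is a logarithmic spike at a uniformly random location, and its height is
$\kappa_p\log N+O(1)$.

In Section~\ref{sec:global} we cut the dyadic tree into blocks of $K$
generations, each of which is a local problem with $N=2^K$. Chaining the local
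upper bounds produces the sum in Lemma~\ref{lem:var}. For the lower bound, we
descend the tree according to the optimal measure $\mu$ and place one spike in
every block that we visit.

The difficulty is that a spike must be uniformly located in order to respect the
bound on the increments, while the spikes add up only if they follow $\mu$. So we
need $\mu$ to be almost uniform inside most blocks. A block in which $\mu$ is far
from uniform forces a definite relative drop in its contribution to $h_k$. The
total drop of $h_k$ is $1$, whereas $\sum h_k=V$, so such blocks are negligible
when $V$ is large.

\subsection{Policy on constants}

The letter $C$ and the constants implicit in $O(\cdot)$ depend on $p$ only. They
never depend on $T$, $a$ or the block length $K$, and they may differ between
formulas.

\section{Local optimizers}\label{sec:local}

\subsection{The local upper bound}

\begin{prop}\label{prop:local}
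Suppose that $S(0)=0$ and $\E|S(j)-S(i)|^p\le|j-i|$ for all integers
$0\le i,j\le N$. Then
\begin{equation*}
\Big\|\max_{k\le N}|S(k)|\Big\|_p\le N^{1/p}(\kappa_p\log N+C).
\end{equation*}
\end{prop}

\begin{proof}
Interpolate $S$ linearly, and extend it to $\R$ so that it is constant on
$(-\infty,0]$ and on $[N,\infty)$.

{\bf Step 1: The energy.}
Let $\ell$ be the length of $[x,x+h]\cap[0,N]$. By Lemma~\ref{lem:interp} and
Minkowski's inequality, $\E|S(x+h)-S(x)|^p\le\min(\ell,\ell^p)$. The integral of
$\ell$ over $x\in\R$ is $Nh$. Therefore the random variable
\begin{equation*}
\mathcal E:=\iint_{0<y-x\le4N}\frac{|S(x)-S(y)|^p}{(x-y)^2}\,dx\,dy
\end{equation*}
satisfies
\begin{equation}\label{eq:energy}
\E\,\mathcal E\le N\int_0^{4N}\frac{\min(h,h^p)}{h^2}\,dh\le N(\log N+C).
\end{equation}
We also use
\begin{equation*}
X:=\max_{1\le i\le N}|S(i)-S(i-1)|,\qquad
Y:=\Big(\frac1N\int_{-N}^{2N}|S|^p\Big)^{1/p}.
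\end{equation*}
Both have $L^p$ norm at most $CN^{1/p}$.

{\bf Step 2: An integral formula for $S(k)$.}
Fix a path and an integer $k\in[0,N]$. Let $f(x):=S(k+x)$, and let
$g(x):=(f(x)+f(-x))/2$ be its even part. Then $g$ is $X$-Lipschitz, $g(0)=S(k)$,
and $g(x)=S(N)/2$ for $|x|\ge N$. For $0<|\lambda|<1$, Frullani's formula gives
\begin{equation*}
\int_0^\infty\big(g(\lambda x)-g(x)\big)\frac{dx}x
=\Big(S(k)-\frac{S(N)}2\Big)\log\frac1{|\lambda|}.
\end{equation*}
We integrate this against $W(\lambda):=|\log|\lambda||^{p-1}(1-\lambda)^{-2}$.
By \eqref{eq:Lambda},
\begin{equation}\label{eq:formula}
\Lambda_p\Big|S(k)-\frac{S(N)}2\Big|
\le2\int_0^\infty\int_{-1}^1W(\lambda)\,|g(\lambda x)-g(x)|\,d\lambda\,\frac{dx}x .
\end{equation}

{\bf Step 3: The three ranges of $x$.}
For $x<1$ we use $|g(\lambda x)-g(x)|\le(1-|\lambda|)xX$. Since $p>1$, the
function $W(\lambda)(1-|\lambda|)$ is integrable. So this range contributes at
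most $CX$ to \eqref{eq:formula}.

For $x>2N$ the integrand vanishes unless $|\lambda|<N/x\le1/2$. Substituting
$y=|\lambda|x$, we bound the contribution of this range by
\begin{equation*}
C\int_0^N|g(y)-g(N)|\int_{2N}^\infty\log^{p-1}\Big(\frac xy\Big)\frac{dx}{x^2}\,dy
\le\frac CN\int_0^N|g(y)-g(N)|\log^{p-1}\Big(\frac{2N}y\Big)dy .
\end{equation*}
This is at most $CY$, by H\"older's inequality and the bound $|S(N)|\le Y$.

The range $1\le x\le2N$ contributes at most
\begin{equation*}
\int|\log|\lambda||^{p-1}|f(\lambda x)-f(x)|\,d\nu,\qquad
d\nu:=\frac{d\lambda\,dx}{(1-\lambda)^2|x|},
\end{equation*}
where the integral is over $|\lambda|<1$ and $1\le|x|\le2N$. By \eqref{eq:Lambda}
we have $\int|\log|\lambda||^p\,d\nu=\Lambda_p\log2N$. In the variables $x$ and
$y=\lambda x$, the measure is $d\nu=dx\,dy/(x-y)^2$. Since $|y|<|x|\le 2N$, each
unordered pair occurs at most once, and $|x-y|\le4N$. Hence
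$\int|f(\lambda x)-f(x)|^p\,d\nu\le\mathcal E$. By H\"older's inequality, this
range contributes at most $(\Lambda_p\log2N)^{1/q}\mathcal E^{1/p}$.

None of these bounds depends on $k$, so
\begin{equation*}
\max_{k\le N}|S(k)|\le\kappa_p(\log2N)^{1/q}\mathcal E^{1/p}+C(X+Y).
\end{equation*}
Taking $L^p$ norms and using \eqref{eq:energy} completes the proof.
\end{proof}

\subsection{Two spikes}

The first spike serves for orthogonal series. For $N=2^K$, define $N$-periodic
functions $b$ and $A$ on $\mathbb Z$ by
\begin{equation*}
b(0):=0,\qquad b(l):=\frac1N\cot\frac{\pi l}N\quad(0<l<N),\qquad
A(l):=\sum_{i=1}^lb(i)\quad(0\le l<N).
\end{equation*}
The function $b$ is odd, so it sums to zero over a period. Thus
$A(l)-A(l-1)=b(l)$ for all $l$, and $A(0)=A(-1)=0$.

\begin{lem}\label{lem:cot}
The matrix $(b(u-i))_{0\le u,i<N}$ has norm at most $1$ on $\ell^2$. The maximum
of $A$ and its mean over a period are both $\pi^{-1}\log N+O(1)$.
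\end{lem}

\begin{proof}
The matrix is circulant. By the classical identity
$\sum_{l=1}^{N-1}\cot(\pi l/N)\sin(2\pi kl/N)=N-2k$, valid for $0<k<N$, its
eigenvalues have moduli $0$ and $|1-2k/N|$. Since $\cot x=1/x+O(1)$ on
$(0,\pi/2]$, we have $A(l)=\pi^{-1}\log(l+1)+O(1)$ for $0\le l\le N/2$. The
symmetry $A(N-1-l)=A(l)$ gives the second assertion.
\end{proof}

The second spike serves for general $p$. For $0<r<R$ let
\begin{equation*}
\psi_{r,R}(x):=\Big(\log\frac R{\max(|x|,r)}\Big)_+ .
\end{equation*}

\begin{lem}\label{lem:log}
We have $\int\psi_{r,R}^p\le CR$. Moreover, for every $h>0$,
\begin{equation*}
\frac1h\int_\R|\psi_{r,R}(x+h)-\psi_{r,R}(x)|^p\,dx
\le\min\Big(\Lambda_p,\ C\Big(\frac hr\Big)^{p-1},\ C\frac Rh\Big).
\end{equation*}
\end{lem}

\begin{proof}
The first assertion follows from $\psi_{r,R}(x)\le(\log(R/|x|))_+$, and it
implies the third bound in the minimum. The function $\psi_{r,R}$ is a
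$1$-Lipschitz function of $\log|x|$, so the first bound follows from
\eqref{eq:Lambda}. The second follows from $\int|\psi_{r,R}'|^p\le Cr^{1-p}$.
\end{proof}

\section{Global optimizers}\label{sec:global}

Fix an integer $K\ge1$ and let $N=2^K$. The \emph{cells} of an interval
$I\in\D_{jK}$ are the $N$ intervals of $\D_{(j+1)K}$ that it contains.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
We have $M_p(T)\le(\kappa_p\log2)V+CV^{1/2}$.
\end{prop}

\begin{proof}
Let $S$ satisfy \eqref{eq:inc}, and extend it to $[0,1]$ by
Lemma~\ref{lem:interp}. Let $x_I$ be the left endpoint of $I$, and put
\begin{equation*}
Z_I:=\max_{t\in T\cap I}|S(t)-S(x_I)|,\qquad d(I):=|I|^{-1/p}\|Z_I\|_p,
\end{equation*}
with $Z_I=0$ if $I$ does not meet $T$. Note that $d(I)\le(\#T)^{1/p}$. With $J$
ranging over the cells of $I$, we have
\begin{equation*}
Z_I\le\max_J|S(x_J)-S(x_I)|+\Big(\sum_JZ_J^p\Big)^{1/p}.
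\end{equation*}
After rescaling, Proposition~\ref{prop:local} applies to the first term. Setting
$L:=\kappa_pK\log2+C$, we obtain for every $I$ that meets $T$
\begin{equation}\label{eq:step}
d(I)\le L+\Big(\frac1N\sum_Jd(J)^p\Big)^{1/p}=L+\sum_JN^{-1/p}w_J^{1/q}d(J).
\end{equation}
Here $(w_J)$ is the probability vector proportional to $(d(J)^p)$. If all $d(J)$
vanish, it is any probability vector on the cells that meet $T$.

Use these vectors as transition probabilities, starting from $[0,1)$. Since $T$
is finite, each resulting nested sequence of intervals has a point of $T$ in its
intersection. This defines a probability measure $\mu$ on $T\cap[0,1)$ with
$\mu(J)=w_J\mu(I)$. For this measure, \eqref{eq:step} gives
\begin{equation*}
\omega(I)d(I)\le L\,\omega(I)+\sum_J\omega(J)d(J).
\end{equation*}
We iterate this inequality. The remainder tends to zero, because $d$ is bounded
and $h_k\to0$. By \eqref{eq:blocks} and Lemma~\ref{lem:var},
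\begin{equation*}
d([0,1))\le L\sum_{j\ge0}h_{jK}\le(\kappa_pK\log2+C)\Big(1+\frac VK\Big).
\end{equation*}
The point $t=1$ adds at most $\|S(1)\|_p\le1$. Now take $K=\lceil V^{1/2}\rceil$.
\end{proof}

\subsection{Flatness}

For the lower bounds, let $\mu$ be a maximizer in Lemma~\ref{lem:var}, and take
$K:=\lceil V^{1/3}\rceil$. Let $\mathcal B$ be the family of intervals
$I\in\bigcup_{j\ge0}\D_{jK}$ with $\mu(I)>0$. For $I\in\mathcal B$, let
\begin{equation*}
\delta(I):=\frac12\sum_{J\text{ cell of }I}\Big|\frac{\mu(J)}{\mu(I)}-\frac1N\Big|.
\end{equation*}

\begin{lem}\label{lem:flat}
We have
\begin{equation*}
\frac VK\le\sum_{I\in\mathcal B}\omega(I)\le CV^{2/3}
\qquad\text{and}\qquad
K\sum_{I\in\mathcal B}\omega(I)\delta(I)\le CV^{2/3}.
\end{equation*}
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:blocks}. For the second, let
$\gamma:=\min(1/p,1/q)$. We use the following known refinement of Young's
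inequality: for $u,w\ge0$,
\begin{equation}\label{eq:young}
\frac up+\frac wq-u^{1/p}w^{1/q}\ge\gamma(\sqrt u-\sqrt w)^2 .
\end{equation}
If $\gamma=1/p$, this is the weighted arithmetic--geometric mean inequality
$2\gamma\sqrt{uw}+(1-2\gamma)w\ge u^\gamma w^{1-\gamma}$. The other case is
symmetric.

Fix $I\in\mathcal B$, and set $u=1/N$ and $w_J=\mu(J)/\mu(I)$. By the
Cauchy--Schwarz inequality, $\delta(I)^2\le\sum_J(\sqrt u-\sqrt{w_J})^2$. Also
$\omega(J)=\omega(I)u^{1/p}w_J^{1/q}$. Summing \eqref{eq:young} over the cells of
$I$ therefore gives
\begin{equation*}
\gamma\,\omega(I)\delta(I)^2\le\omega(I)-\sum_J\omega(J).
\end{equation*}
The right side telescopes when summed over $\mathcal B$, so
$\sum_{\mathcal B}\omega(I)\delta(I)^2\le1/\gamma$. A second application of the
Cauchy--Schwarz inequality gives
$\sum_{\mathcal B}\omega(I)\delta(I)\le CV^{1/3}$.
\end{proof}

\subsection{Lower bound}

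We first define a random descent. Let $I_0=[0,1)$. Given the history
$\mathcal F_j$ of the first $j$ steps, choose a point $U_j$ and a cell $I_{j+1}$
of $I_j$ so that
\begin{enumerate}
\item $U_j$ is uniform on $I_j$;
\item $I_{j+1}=J$ with probability $\mu(J)/\mu(I_j)$;
\item $U_j\notin I_{j+1}$ with probability $\delta(I_j)$.
\end{enumerate}
This is achieved by a maximal coupling of $I_{j+1}$ with the cell containing
$U_j$. We have $\mathbb P(I_j=I)=\mu(I)$ for $I\in\D_{jK}$, and $\bigcap_jI_j$
consists of a single point $\tau\in T$. Set
\begin{equation*}
\alpha(I):=\big(|I|/\mu(I)\big)^{1/p},\qquad\text{so that}\qquad
\mu(I)\alpha(I)=\omega(I),\quad \mu(I)\alpha(I)^p=|I|.
\end{equation*}

\begin{prop}\label{prop:lower2}
Let $p=2$ and $T=T(a)$. Then $M(a)\ge\pi^{-1}(\log2)V-CV^{2/3}$.
\end{prop}

\begin{proof}
For $I\in\mathcal B$ with cells $J_0,\dots,J_{N-1}$, listed from left to right,
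and for $0\le u<N$, let
\begin{equation*}
b_{I,u}:=\sum_{i=0}^{N-1}b(u-i)\frac{\mathbf 1_{J_i}}{|J_i|}.
\end{equation*}
Let $u_j$ be the index of the cell of $I_j$ that contains $U_j$. Fix a large
integer $m$, and define
\begin{equation*}
\xi:=\sum_{j<m}\alpha(I_j)\,b_{I_j,u_j},\qquad S(t):=\int_0^t\xi .
\end{equation*}

{\bf Step 1: A Bessel inequality.}
We claim that $\E\langle f,\xi\rangle^2\le\|f\|_2^2$ for every $f\in L^2[0,1]$.
Let $f_J$ be the mean of $f$ on $J$, and let
$P_kf:=\sum_{J\in\D_k}f_J\mathbf 1_J$. Since $b$ sums to zero,
\begin{equation*}
\langle f,b_{I,u}\rangle=\sum_ib(u-i)(f_{J_i}-f_I),
\end{equation*}
and the average of this over $u$ vanishes. Given $\mathcal F_j$, the index $u_j$
is uniform. Hence the terms $\alpha(I_j)\langle f,b_{I_j,u_j}\rangle$ are
martingale differences. By Lemma~\ref{lem:cot}, the second moment of the $j$-th
term is at most
\begin{equation*}
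\sum_{I\in\D_{jK}}\frac{|I|}N\sum_{J\text{ cell of }I}(f_J-f_I)^2
=\|P_{(j+1)K}f-P_{jK}f\|_2^2 .
\end{equation*}
Summing over $j$ proves the claim.

{\bf Step 2: The value at $\tau$.}
For $t\in J_i$, the integral $\int_0^tb_{I,u}$ lies between $A(u)-A(u-i)$ and
$A(u)-A(u-i-1)$. When $i=u$, both of these equal $A(u)$. Since $\tau\in I_{j+1}$,
it follows that
\begin{equation*}
\int_0^\tau b_{I_j,u_j}\ge A(u_j)-(\max A)\,\mathbf 1\{U_j\notin I_{j+1}\}.
\end{equation*}
By Lemma~\ref{lem:cot}, the conditional expectation of the right side given
$\mathcal F_j$ is at least $\pi^{-1}K\log2-C-CK\delta(I_j)$. Hence, by
Lemma~\ref{lem:flat},
\begin{equation}\label{eq:gain}
\liminf_{m\to\infty}\E S(\tau)
\ge\sum_{I\in\mathcal B}\omega(I)\Big(\frac{K\log2}\pi-C-CK\delta(I)\Big)
\ge\frac{\log2}\pi V-CV^{2/3}.
\end{equation}

{\bf Step 3: Completion to an orthonormal system.}
We may assume that all $a_k\ne0$, since vanishing coefficients can be paired with
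independent random signs. Let $X_k:=S(t_k)-S(t_{k-1})$, where $t_0=0$. Apply
Step~1 to functions that are constant on each $[t_{k-1},t_k)$. It shows that the
matrix $\operatorname{diag}(a_k^2)-(\E X_kX_l)$ is positive semidefinite. Let
$(G_k)$ be a centered Gaussian vector with this covariance, independent of the
descent. Then the variables $\varphi_k:=(X_k+G_k)/a_k$ are orthonormal, and
\begin{equation*}
M(a)\ge\E\sum_{k:\,t_k\le\tau}a_k\varphi_k=\E S(\tau).
\end{equation*}
The proposition now follows from \eqref{eq:gain}.
\end{proof}

For general $p$ we replace orthogonality by a gap between the scales of
consecutive spikes.

\begin{prop}\label{prop:lowerp}
We have $M_p(T)\ge(\kappa_p\log2)V-CV^{2/3}\log V$.
\end{prop}

\begin{proof}
Let $\gamma=\min(1/p,1/q)$ and $G:=\lceil(2/\gamma)\log_2V\rceil$. We may assume
that $V$ is large enough that $G<K$. Let
\begin{equation*}
r_j:=2^{-(j+1)K},\qquad R_j:=2^{-jK-G},\qquad
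Y_j(t):=\alpha(I_j)\,\psi_{r_j,R_j}(t-U_j),
\end{equation*}
and let $Y:=\sum_{j<m}Y_j$. Since $\mu(I)\alpha(I)^p=|I|$, every nonnegative
function $F$ satisfies
\begin{equation}\label{eq:dom}
\E\big[\alpha(I_j)^pF(U_j)\big]\le\int_\R F .
\end{equation}

Fix $s\ne t$, and let $d_j$ be the distance from $\log_2|t-s|$ to the interval
$[\log_2r_j,\log_2R_j]$. By \eqref{eq:dom} and Lemma~\ref{lem:log},
\begin{equation*}
\|Y_j(t)-Y_j(s)\|_p\le|t-s|^{1/p}\min\big(\Lambda_p^{1/p},\,C2^{-\gamma d_j}\big).
\end{equation*}
These intervals are translates of one another by multiples of $K$, separated by
gaps of length $G$. We use the first bound for the nearest interval. All the
others have $d_j\ge G/2$, and their contributions are dominated by two geometric
series. As $2^{-\gamma G/2}\le1/V$, we get
\begin{equation*}
\|Y(t)-Y(s)\|_p\le\big(\Lambda_p^{1/p}+C/V\big)|t-s|^{1/p}.
\end{equation*}
Thus $S(t):=(Y(t)-Y(0))/(\Lambda_p^{1/p}+C/V)$ satisfies \eqref{eq:inc}. By
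\eqref{eq:dom} and Lemma~\ref{lem:log} we also have
$\|Y(0)\|_p\le C\sum_jR_j^{1/p}\le C$.

Each $Y_j$ is nonnegative. If $U_j\in I_{j+1}$, then $|\tau-U_j|<r_j$, and so
$Y_j(\tau)=\alpha(I_j)(K-G)\log2$. By Lemma~\ref{lem:flat},
\begin{equation*}
\lim_{m\to\infty}\E Y(\tau)
\ge(K-G)(\log2)\sum_{I\in\mathcal B}\omega(I)(1-\delta(I))
\ge(\log2)V-CGV^{2/3}.
\end{equation*}
Since $M_p(T)\ge\E S(\tau)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:p}}

The partial sums $S(t_k)=\sum_{i\le k}a_i\varphi_i$ of an orthogonal series
satisfy \eqref{eq:inc} with $p=2$. Hence $M(a)\le M_2(T(a))$, and
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:upper}
and~\ref{prop:lower2}.

The estimate in Theorem~\ref{thm:p} follows from Propositions~\ref{prop:upper}
and~\ref{prop:lowerp}. By Lemma~\ref{lem:depth}, every set of $n+1$ points has
$V\le\log_2n+C$, and the equally spaced set has $V\ge\log_2n$. This proves the
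last assertion of Theorem~\ref{thm:p}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Here $p=2$. Part (1) follows from Theorem~\ref{thm:main} and the two bounds on
$V$ just mentioned.

{\bf Part (2).} Write $R=R(a)$ and $B_j^2:=\sum_{2^j\le k<2^{j+1}}a_k^2$. A
partial sum consists of some complete dyadic blocks of indices and an initial
segment of one further block. By Proposition~\ref{prop:upper} and
Lemma~\ref{lem:depth}, the maximal sum within the $j$-th block has $L^2$ norm at
most $B_j(\pi^{-1}j\log2+C\sqrt{j+1})$. Therefore
\begin{equation*}
M(a)\le\sum_jB_j+\Big(\sum_jB_j^2\Big(\frac{j\log2}\pi+C\sqrt{j+1}\Big)^2\Big)^{1/2}
\le\frac R\pi+C\Big(\sum_j(j+1)^{4/3}B_j^2\Big)^{1/2},
\end{equation*}
where we used the Cauchy--Schwarz inequality on the first sum. Since
$\sum B_j^2=1$, Jensen's inequality bounds the last term by $CR^{2/3}$.

If $|a_k|$ is nonincreasing, then $a_k^2\le1/k$. Lemma~\ref{lem:depth} then gives
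$(\log2)V(a)\ge R-1$, and the lower bound follows from Theorem~\ref{thm:main}.

{\bf Part (3).} Discard the vanishing coefficients, and let
\begin{equation*}
m_l:=\sum_{i:\,a_i^2\le2^{-l}}a_i^2,\qquad H:=\sum_{l\ge0}\sqrt{m_l},\qquad
G:=\lceil2\log_2(2H)\rceil .
\end{equation*}
Then $H\ge1$ and $Q(a)=H\log2+O(1)$. By Theorem~\ref{thm:main}, it is enough to
show that the maximum of $V$ over rearrangements is $H+O(G)$. We say that $i$ has
class $l$ if $2^{-l-1}<a_i^2\le2^{-l}$. There are at most $2^{l+1}m_l$ indices of
class $l$.

In any ordering, the set $T_k$ meets the gap of length $a_i^2$ in measure at most
$\min(a_i^2,2^{1-k})$. So for $k\ge G$, \eqref{eq:h} gives
\begin{equation*}
h_k\le|T_k|^{1/2}\le\sqrt{m_{k-G}}+\sum_{l<k-G}2^{(l+2-k)/2}\sqrt{m_l}.
\end{equation*}
Summing over $k$ yields $V\le G+H+C2^{-G/2}H\le H+CG$.

For the reverse inequality we interleave the classes evenly. Let
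$w_l:=m_l-m_{l+1}$. For $i$ of class $l$, put
\begin{equation*}
\theta_i:=\frac1{w_l}\sum_{i'\le i,\ i'\text{ of class }l}a_{i'}^2\in(0,1],
\end{equation*}
and rearrange $a$ so that the $\theta_i$ are nondecreasing. For $0\le\theta<1$,
the point $x(\theta):=\sum_{\theta_i\le\theta}a_i^2$ lies in $T\cap[0,1)$, where
$T$ is the set associated with the rearranged sequence. Let $\mu$ be the image of
Lebesgue measure under $x$.

The contribution of class $l$ to $x(\theta)$ is nondecreasing in $\theta$, and it
lies in $[w_l\theta-2^{-l},w_l\theta]$. Keeping only the classes $l\ge k+G$, we
get for $\theta<\theta'$
\begin{equation*}
x(\theta')-x(\theta)\ge m_{k+G}(\theta'-\theta)-2^{1-k-G}.
\end{equation*}
Hence $m_{k+G}\,\mu(I)\le(1+2^{1-G})|I|$ for every $I\in\D_k$. Consequently
\begin{equation*}
h_k=\sum_{I\in\D_k:\ \mu(I)>0}\mu(I)\Big(\frac{|I|}{\mu(I)}\Big)^{1/2}
\ge(1-2^{-G})\sqrt{m_{k+G}}.
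\end{equation*}
By Lemma~\ref{lem:var}, this ordering has $V\ge(1-2^{-G})(H-G)\ge H-CG$. \qed

\end{document}
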